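\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Riesz transform on thickened spinal graphs]{The sharp range of $L^p$-unboundedness of the Riesz transform on thickened spinal graphs}
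\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine exactly, endpoints included, the exponents $p>2$ for which the dimensions and volume growth of a spinal graph force the Riesz transform of its thickenings to be unbounded on $L^p$.
  We do the same for the reverse Riesz inequality with exponent below $2$.
  This gives the optimal form of a theorem of Amenta.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold, $\nabla$ its gradient, and $\Delta \geq 0$ its Laplace--Beltrami operator.
Boundedness of the Riesz transform $\nabla\Delta^{-1/2}$ on $L^p$ amounts to the inequality
\begin{equation*}
  (R_p): \quad \norm{\nabla u}_p \lesssim \norm{\Delta^{1/2}u}_p \qquad (u \in C_c^\infty(M)).
\end{equation*}
By duality it implies, for the conjugate exponent $q=p'$, the reverse inequality
\begin{equation*}
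  (RR_q): \quad \norm{\Delta^{1/2}u}_q \lesssim \norm{\nabla u}_q \qquad (u \in C_c^\infty(M)).
\end{equation*}
Chen, Jiang, Li and Li \cite{CJLL26} have recently proved the conjecture of Coulhon and Duong \cite{CD03} that $(R_p)$ always holds for $1<p\leq 2$.
The geometry of $M$ therefore matters only for $(R_p)$ with $p>2$ and for $(RR_q)$ with $q<2$.

Positive results for $p>2$ under volume doubling and a Poincar\'e inequality are given in \cite{ACDH04,AC05}.
In the other direction, $(R_p)$ fails for $p \geq n$ on a connected sum of two copies of $\RR^n$, $n\geq3$ \cite{CD99,CCH06}, and it fails for every $p>2$ on Vicsek manifolds \cite{CCFR17}.
Feneuil \cite{Fe25} extended the last result to locally regular doubling manifolds with sub-Gaussian heat kernel upper bounds, and Baudoin, Chen and Chen \cite{BCC26} have analysed Ahlfors regular metric trees in detail.
Both works use doubling and off-diagonal heat kernel estimates.

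The closest work to ours is that of Amenta \cite{Am21}, which assumes neither.
It concerns thickenings of \emph{spinal graphs}, which are obtained by attaching a finite graph to each vertex of a graph $\Sigma$, the spine.
Suppose that such a graph has dimensions $(\delta_\Sigma,\delta_G)$ with $\delta_G>\delta_\Sigma$ (see Section \ref{sec:spinal}), and that all its balls of radius $r$ have volume $\gtrsim r^\nu$.
Then \cite[Theorem 5.4]{Am21} shows that $(R_p)$, and even $(RR_{p'})$, fails for
\begin{equation*}
  p > p_c := \frac{2(\delta_G-\delta_\Sigma)}{\delta_G/\nu' - 2\delta_\Sigma+2},
\end{equation*}
where one must read $p_c=\infty$ if the denominator is not positive.
This covers all $p>2$ only when $\delta_\Sigma=1$ and $\nu=\delta_G$.
The possibility of examples satisfying $(R_p)$ for $2<p<p_c$ is raised in \cite[Remark 6.4]{Am21}.

Here we find the exact range under the same hypotheses.
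We prove that $(R_p)$, $p>2$, fails unless
\begin{equation}\label{eqn:condR}
  (p-2)(\nu-1)<1 \qquad\text{and}\qquad p(\nu-\delta_\Sigma) \leq (\nu-1)(\delta_\Sigma-1),
\end{equation}
and that $(RR_q)$, $1<q<2$, fails unless
\begin{equation}\label{eqn:condRR}
  q > \frac{2\nu}{\nu+1} \qquad\text{and}\qquad \delta_\Sigma \geq \frac{3\nu-1}{\nu+1}
\end{equation}
(Theorem \ref{thm:negative}).
Conversely, whenever \eqref{eqn:condR} or \eqref{eqn:condRR} holds, we construct a spinal graph with the given parameters such that all its thickenings, of every dimension, satisfy the corresponding inequality (Theorem \ref{thm:positive}).
The true critical exponent is thus
\begin{equation*}
  p_* = \max\bigg\{2,\ \min\bigg\{ \frac{2\nu-1}{\nu-1},\ \frac{(\nu-1)(\delta_\Sigma-1)}{\nu-\delta_\Sigma}\bigg\}\bigg\},
\end{equation*}
where a fraction with non-positive denominator is again read as $\infty$.
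It does not depend on $\delta_G$, and it is strictly smaller than $p_c$ whenever $2<p_c<\infty$.
For example, if $(\delta_\Sigma,\delta_G,\nu)$ is $(2,4,4)$, $(2,6,2)$ or $(3,4,4)$, then $p_c$ is $4$, $8$ or $\infty$, while $p_*$ is $2$, $3$ or $7/3$.
We also show that if $\delta_\Sigma<\nu$ and the upper bound on balls of the spine is uniform in the centre, then $(R_p)$ fails for all $p>2$ (Theorem \ref{thm:uniform}).

As in \cite{Am21}, the negative results use test functions whose gradients live on the spine.
The argument there, following \cite{CD03,CCFR17}, inserts one such function into a Nash inequality.
We instead use the heat flow to improve the test function repeatedly, until its energy becomes impossibly small.
The examples are combs built from expanders.
Each tooth looks $\nu$-dimensional to the graph distance, but has dimension less than $2$ for the diffusion.

\section*{Notation}

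Graphs are simple, connected, and of bounded degree.
We write $V(G)$, $d_G$ and $B_G(x,r)$ for the vertex set, distance and closed balls of a graph $G$.
For a function $f$ on $V(G)$ and an edge $e=\{v,v'\}$ we put $|df|(e)=|f(v)-f(v')|$.
The norms $\norm{f}_s$ and $\norm{df}_s$ refer to counting measure, and $|A|$ denotes cardinality or Riemannian volume.
All functions are real-valued, and $\NN=\{1,2,\dots\}$.
Implicit constants may depend on the graph, the manifold and the exponents.
Given $p\geq2$ and $\nu\geq1$, we always write
\begin{equation}\label{eqn:theta}
  \theta := \frac{p}{p+\nu-1}, \qquad \kappa := \nu\theta, \qquad\text{so that}\qquad \kappa-1=(p-1)(1-\theta).
\end{equation}

\section{Spinal graphs and their thickenings}\label{sec:spinal}

We recall the definitions of \cite{Am21}, using the description of spinal graphs given by Proposition 2.5 of that paper.

\begin{definition}
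  A \emph{spinal graph} $(G,\Sigma,\pi)$ is obtained from a graph $\Sigma$ and disjoint finite graphs $G_x$, $x\in\Sigma$, by identifying one vertex of each $G_x$ with $x$.
  The $G_x$ are the \emph{fibres}, and $\pi$ is the map sending $G_x$ to $x$.
  Put $D(x,r):=\pi^{-1}(B_\Sigma(x,r))$.
  The spinal graph has \emph{dimensions} $(\delta_\Sigma,\delta_G)$ if, for some $x_0\in\Sigma$ and some increasing sequence $(n_k)$ in $\NN$,
  \begin{equation*}
    |D(x_0,2n_k)| \lesssim |D(x_0,n_k)| \simeq n_k^{\delta_G}, \qquad |B_\Sigma(x_0,2n_k)| \lesssim n_k^{\delta_\Sigma}.
  \end{equation*}
  For $1\leq\delta_\Sigma<\delta_G$ and $1\leq\nu\leq\delta_G$, let $\mc{S}(\delta_\Sigma,\delta_G,\nu)$ be the class of spinal graphs with dimensions $(\delta_\Sigma,\delta_G)$ such that
  \begin{equation}\label{eqn:vol}
    |B_G(v,r)| \gtrsim r^\nu \qquad (v\in V(G),\ r\geq1).
  \end{equation}
\end{definition}

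Nothing is lost by restricting $\nu$ in this way: \eqref{eqn:vol} holds with $\nu=1$ on any infinite graph, and $B_G(x_0,r)\subset D(x_0,r)$.

A \emph{thickening} $M$ of $G$ has dimension at least two.
It consists of a sphere with holes $M_v$ for each vertex $v$ and a tube $C_e$ for each edge $e$, glued according to $G$ and smoothed uniformly \cite[Definition 5.1]{Am21}.
Let $M_v^*$ be the union of $M_v$ and the adjacent tubes.
We use only that $M$ is complete, that its Ricci curvature is bounded below, and that the sets $M_v^*$, with their division into pieces, are uniformly bi-Lipschitz to finitely many models.
In particular, the means $u_v$ over $M_v$ of a locally Lipschitz function $u$ satisfy
\begin{equation}\label{eqn:local}
  \int_{M_v^*}|u-u_v|^s \lesssim \int_{M_v^*}|\nabla u|^s, \qquad |u_v-u_{v'}|^s \lesssim \int_{M_v^*\cup M_{v'}^*}|\nabla u|^s
\end{equation}
for neighbours $v,v'$ and $1\leq s<\infty$.

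On each tube $C_e$, $e=\{v,v'\}$, fix a smooth function $0\leq\chi_e\leq1$ which equals $1$ near $M_v$ and $0$ near $M_{v'}$, with $|\nabla\chi_e|\lesssim1$.
Reversing the edge replaces $\chi_e$ by $1-\chi_e$.
A function $f$ on $V(G)$ then has a smooth extension $\wh f$, given by
\begin{equation*}
  \wh f=f(v) \text{ on } M_v, \qquad \wh f=f(v')+\chi_e\,(f(v)-f(v')) \text{ on } C_e,
\end{equation*}
and $\norm{\nabla\wh f}_s\lesssim\norm{df}_s$.

We need some standard facts from \cite{St70,Str83}.
The semigroups $P_t:=e^{-t\Delta}$ and $e^{-t\Delta^{1/2}}$ are positive contractions on every $L^s$.
For $1<s<\infty$, $P_t$ is bounded analytic on $L^s$ and $C_c^\infty(M)$ is a core for its generator.
Hence $(1+\Delta)^{1/2}C_c^\infty(M)$ is dense in $L^s$, and $(R_s)$ implies
\begin{equation}\label{eqn:grad}
  \norm{\nabla P_tg}_s\lesssim t^{-1/2}\norm{g}_s \qquad (t>0).
\end{equation}
Finally, by Bakry's theorem \cite{Ba87}, the lower Ricci bound gives
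\begin{equation}\label{eqn:bakry}
  \norm{u}_s+\norm{\nabla u}_s \simeq \norm{u}_s+\norm{\Delta^{1/2}u}_s \simeq \norm{(1+\Delta)^{1/2}u}_s
\end{equation}
for $u\in C_c^\infty(M)$ and $1<s<\infty$.

\section{Heat regularisation and its consequences for fibres and spines}\label{sec:heat}

Throughout this section $1<q<2\leq p<\infty$, $(G,\Sigma,\pi)$ is a spinal graph satisfying \eqref{eqn:vol}, and $M$ is a thickening of $G$ satisfying both $(R_p)$ and $(RR_q)$.
For $p=2$ the assumption $(R_p)$ is automatic.
If $f\colon V(G)\to[0,1]$ is finitely supported and $t>0$, we let $f_t(v)$ be the mean of $P_t\wh f$ over $M_v$.

\begin{lemma}\label{lem:heat}
  Put $W:=t^{q/2}\norm{df}_q^q$. Then
  \begin{equation}\label{eqn:heat}
    \norm{f-f_t}_q^q\lesssim W, \qquad \norm{df_t}_2^2\lesssim t^{-1}W, \qquad \norm{df_t}_p^p\lesssim t^{-p/2}W.
  \end{equation}
  Moreover, the number $N(t)$ of vertices at which $|f-f_t|\geq1/4$ satisfies
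  \begin{equation}\label{eqn:count}
    \int_0^\infty t^{-q/2}N(t)\,\frac{dt}{t}\lesssim\norm{df}_q^q.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $F=\wh f$ and $h=\Delta^{1/2}F$, so that $\norm{h}_q\lesssim\norm{df}_q$ by $(RR_q)$.
  The function $z^{-1/2}(1-e^{-z})$ is the Laplace transform of the integrable function
  \begin{equation*}
    k(s)=\Gamma(1/2)^{-1}\big(s^{-1/2}-(s-1)^{-1/2}\one_{\{s>1\}}\big).
  \end{equation*}
  Thus $F-P_tF=\sqrt t\,K_th$, where $K_t=\int_0^\infty k(s)P_{st}\,ds$ has norm at most $C_0:=\norm{k}_1$ on every Lebesgue space.
  So $\norm{F-P_tF}_q^q\lesssim W$, and averaging over the sets $M_v$ gives the first estimate.

  Let $s\in\{2,p\}$.
  Since $|F-P_tF|\leq1$, we also have $\norm{F-P_tF}_s^s\lesssim W$.
  By \eqref{eqn:grad}, $\nabla P_tF$ is the sum of the telescoping series $\sum_{j\geq0}\nabla P_{2^jt}(F-P_{2^jt}F)$, and
  \begin{equation*}
    \norm{\nabla P_tF}_s\lesssim\sum_{j\geq0}(2^jt)^{-1/2}(2^{jq/2}W)^{1/s}\lesssim t^{-1/2}W^{1/s}
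  \end{equation*}
  because $q<s$.
  Now \eqref{eqn:local} gives the rest of \eqref{eqn:heat}.

  Finally let $h^t$ be the restriction of $h$ to $\{|h|>(8C_0\sqrt t)^{-1}\}$.
  If $|f-f_t|(v)\geq1/4$, then $\sqrt t\,|K_th^t|$ has mean at least $1/8$ over $M_v$.
  Hence $N(t)\lesssim\sqrt t\,\norm{h^t}_1$, and by Fubini's theorem the integral in \eqref{eqn:count} is $\lesssim\norm{h}_q^q$.
\end{proof}

The first consequence concerns the fibres.

\begin{proposition}\label{prop:fibres}
  If $q\leq\kappa$, then the fibres of $G$ have uniformly bounded size.
\end{proposition}

\begin{proof}
  Let $f$ be the indicator function of a fibre with $S$ vertices.
  All edges leaving the fibre start at one vertex, so $\norm{df}_q\lesssim1$.
  By \eqref{eqn:heat} and H\"older's inequality along a geodesic,
  \begin{equation*}
    |f_t(v)-f_t(v')|\lesssim d_G(v,v')^{1-1/p}\,t^{(q-p)/(2p)}.
  \end{equation*}
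  So this difference is at most $1/4$ when $d_G(v,v')\leq r:=c\,t^{(p-q)/(2(p-1))}$, for a small $c>0$.
  Choose $t_0\geq1$, independent of the fibre, such that $r\geq2$ for $t\geq t_0$.

  Let $t_0\leq t\leq c'S^{2/q}$ with $c'$ small.
  Then $\norm{f-f_t}_q^q<2^{-q}S$, so $f_t>1/2$ somewhere in the fibre.
  Since $G$ is infinite, $f_t\leq1/2$ somewhere too.
  Hence there are neighbours $v,v'$ with $f_t(v)\leq1/2<f_t(v')$, and $1/4\leq f_t\leq3/4$ on $B_G(v,r-1)$.
  As $f$ takes only the values $0$ and $1$,
  \begin{equation*}
    N(t)\gtrsim r^\nu\gtrsim t^{q/2};
  \end{equation*}
  here we used that $q\leq\kappa$ is equivalent to $\nu(p-q)\geq q(p-1)$.
  Now \eqref{eqn:count} gives $\log S\lesssim1$.
\end{proof}

To study the spine we need to know that the set where $f_t$ is far from $f$ can be covered by few balls.

\begin{lemma}\label{lem:cover}
  Let $r\geq1$, and let $g$ be a function on $V(G)$ with $|g|>1/4$ on a set $A$.
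  Then $A$ can be covered by
  \begin{equation*}
    \lesssim r^{-\nu}\norm{g}_q^q+r^{p-1}\sum_e|dg|(e)^p
  \end{equation*}
  balls of radius $2r$, where the sum is over the edges with both ends within distance $r$ of $A$.
\end{lemma}

\begin{proof}
  Take a maximal subset of $A$ whose points are at mutual distance greater than $2r$.
  The balls of radius $2r$ about these points cover $A$, and those of radius $r$ are disjoint.
  If $|g|\geq1/8$ throughout one of the smaller balls, then the sum of $|g|^q$ over it is $\gtrsim r^\nu$.
  Otherwise $g$ varies by at least $1/8$ along a path of length at most $r$ in the ball, and the sum of $|dg|^p$ over this path is $\gtrsim r^{1-p}$.
\end{proof}

Below, $\Theta(s):=\min\{1,\max\{0,2s-1/2\}\}$.
This function is $2$-Lipschitz, vanishes for $s\leq1/4$, and equals $1$ for $s\geq3/4$.

\begin{proposition}\label{prop:spine}
  For all $x_0\in\Sigma$ and $n\in\NN$ we have $|B_\Sigma(x_0,n)|\gtrsim n^{1+(\nu-1)\theta}$.
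\end{proposition}

\begin{proof}
  The spine is infinite, so we may assume $\nu>1$.
  Put $\gamma=(\nu-1)\theta$, and note that $1<1+\gamma<\nu$.
  We suppose that
  \begin{equation*}
    S:=|B_\Sigma(x_0,4n)|\leq\eta\,n^{1+\gamma},
  \end{equation*}
  and derive a contradiction if $\eta\leq1$ is small enough and $n$ is large enough.

  Call $|v|:=d_\Sigma(x_0,\pi(v))$ the \emph{level} of $v$.
  Levels of neighbours differ by at most $1$.
  For integers $0\leq a<b\leq4n$, let $\capa(a,b)$ be the minimum of $\norm{df}_2^2$ over all $f$ with $f(v)=1$ for $|v|\leq a$ and $f(v)=0$ for $|v|\geq b$.
  Truncating and composing with $\pi$, we find a minimiser with values in $[0,1]$ which is constant on fibres.
  For this minimiser $df$ is supported on $\lesssim S$ edges.
  Restricting to a geodesic, and testing with a piecewise linear function of the level, we get respectively
  \begin{equation}\label{eqn:cap}
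    \capa(a,b)\geq\frac1{4n}, \qquad \capa(n,3n)\lesssim\frac{S}{n^2}.
  \end{equation}
  Starting from $(a_0,b_0)=(n,3n)$, we will construct integers $0\leq a_k\leq n$ and $3n\leq b_k\leq4n$ such that $c_k:=\capa(a_k,b_k)$ satisfies $c_{k+1}\leq c_k/2$ for every $k$.
  This contradicts \eqref{eqn:cap}.

  Suppose that the construction has reached step $k$.
  Then $k\lesssim\log n$ by \eqref{eqn:cap}.
  Let $f$ be the minimiser for $c_k$, and put $t=KS/c_k$ with $K\geq1$.
  By H\"older's inequality,
  \begin{equation*}
    W=t^{q/2}\norm{df}_q^q\leq Ct^{q/2}S^{1-q/2}c_k^{q/2}=CK^{q/2}S,
  \end{equation*}
  so \eqref{eqn:heat} gives $\norm{df_t}_2^2\leq C'K^{q/2-1}c_k$.
  Since $q<2$, we can fix $K$, independently of $k$, $n$ and $\eta$, so that
  \begin{equation}\label{eqn:gain}
    \norm{df_t}_2^2\leq c_k/8.
  \end{equation}
  We then have $W\lesssim S$ and $t\gtrsim2^kn^2$.

  Let $r=\min\{t^{\theta/2},S^{1/\nu}\}\geq1$.
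  Let $A$ be the set of $v$ such that $|f-f_t|(v)>1/4$ and either $|v|\leq a_k-r$ or $|v|\geq b_k+r$.
  We have $df=0$ within distance $r$ of $A$, and $r^{p-1}t^{-p/2}\leq r^{-\nu}$ by the definition of $\theta$.
  So Lemma \ref{lem:cover} and \eqref{eqn:heat} cover $A$ by $\lesssim Sr^{-\nu}$ balls of radius $2r$.
  Therefore $A$ meets $\lesssim Sr^{1-\nu}$ levels.
  Since $r\leq Sr^{1-\nu}$, for $\ell_k:=CSr^{1-\nu}$ with a suitable $C$ there are integers
  \begin{equation*}
    a_{k+1}\in[a_k-\ell_k,\,a_k-r], \qquad b_{k+1}\in[b_k+r,\,b_k+\ell_k]
  \end{equation*}
  which are not levels of points of $A$.
  By the choice of $r$ we have $\ell_k\lesssim2^{-k\gamma/2}Sn^{-\gamma}+S^{1/\nu}$, and likewise at the earlier steps. Thus
  \begin{equation*}
    \ell_0+\dots+\ell_k\lesssim\eta n+n^{(1+\gamma)/\nu}\log n.
  \end{equation*}
  For $\eta$ small and $n$ large the sum is at most $n$, so that $a_{k+1}\geq0$ and $b_{k+1}\leq4n$.

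  Now $\Theta(f_t)$ equals $1$ on level $a_{k+1}$ and $0$ on level $b_{k+1}$.
  Redefine it to be $1$ below the first of these levels and $0$ above the second.
  This does not increase its energy, so $c_{k+1}\leq4\norm{df_t}_2^2\leq c_k/2$ by \eqref{eqn:gain}.
\end{proof}

\section{The range of unboundedness}

\begin{theorem}\label{thm:negative}
  Let $M$ be a thickening, of any dimension, of a graph in $\mc{S}(\delta_\Sigma,\delta_G,\nu)$.
  \begin{enumerate}[(i)]
  \item If $2<p<\infty$ and $M$ satisfies $(R_p)$, then \eqref{eqn:condR} holds.
  \item If $1<q<2$ and $M$ satisfies $(RR_q)$, then \eqref{eqn:condRR} holds.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The hypotheses of Section \ref{sec:heat} hold with $q=p'$ in case (i), and with $p=2$ in case (ii).
  Since $\delta_G>\delta_\Sigma$, the fibres have unbounded size.
  Propositions \ref{prop:fibres} and \ref{prop:spine} therefore give
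  \begin{equation}\label{eqn:joint}
    q>\kappa \qquad\text{and}\qquad \delta_\Sigma\geq1+(\nu-1)\theta.
  \end{equation}
  By \eqref{eqn:theta}, this is equivalent to \eqref{eqn:condR} when $q=p'$, and to \eqref{eqn:condRR} when $p=2$.
\end{proof}

\begin{corollary}
  If $\delta_\Sigma<(3\nu-1)/(\nu+1)$, in particular if $\delta_\Sigma=1<\nu$, then on every thickening of a graph in $\mc{S}(\delta_\Sigma,\delta_G,\nu)$, $(RR_q)$ fails for all $q\in(1,2)$ and $(R_p)$ fails for all $p>2$.
\end{corollary}

\begin{remark}
  Let us check that $p_*<p_c$ if $2<p_c<\infty$.
  In this case $\nu>1$ and $p_c'=\beta(\delta_G-\delta_\Sigma)/(\delta_G-\beta)$, where $\beta=2\nu/(\nu+1)$.
  There is nothing to prove if $p_*=2$.
  Otherwise $\delta_\Sigma\geq(3\nu-1)/(\nu+1)\geq\beta$, so $p_c\geq\beta'=2\nu'>1+\nu'\geq p_*$.
  Thus for such parameters $(R_p)$ never holds on the whole interval $(2,p_c)$.
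\end{remark}

The dimension $\delta_\Sigma$ only controls balls about one point.
With control at all points, the same method reaches every $p>2$ as soon as the spine grows more slowly than the graph.
This applies, for instance, to $\Sigma=\ZZ^k$ and any $\nu>k$.

\begin{theorem}\label{thm:uniform}
  Let $(G,\Sigma,\pi)$ be a spinal graph satisfying \eqref{eqn:vol}.
  Suppose that for some $\delta<\nu$ we have $|B_\Sigma(x,r)|\lesssim r^\delta$ for all $x\in\Sigma$ and $r\geq1$.
  Then on every thickening of $G$, $(RR_q)$ fails for all $q\in(1,2)$ and $(R_p)$ fails for all $p>2$.
\end{theorem}

\begin{proof}
  Assume $(RR_q)$, so that Section \ref{sec:heat} applies with $p=2$.
  Fix $x_0\in\Sigma$.
  By the growth bound there are arbitrarily large $n$ with $S:=|B_\Sigma(x_0,2n)|\leq2^{\delta+1}|B_\Sigma(x_0,n)|$.
  For such an $n$ put $\tau_k=c2^kn^2$, with $c$ a small constant.
  We construct functions $f^k\colon V(G)\to[0,1]$, $k\geq0$, which are constant on fibres, attain the value $1$, are non-zero at no more than $2S$ points of $\Sigma$, and satisfy $\norm{df^k}_2^2\leq S/\tau_k$.
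  This is absurd for large $k$, because $f^k$ drops from $1$ to $0$ along a path of length at most $2S$.

  Let $f^0$ be the linear cutoff in the level which is $1$ on $D(x_0,n)$ and $0$ outside $D(x_0,2n)$.
  Given $f=f^k$, put $t=K\tau_k$ and $f^{k+1}=\Theta(f_t\circ\pi)$.
  As in the proof of \eqref{eqn:gain}, a large fixed $K$ gives $W\lesssim S$ and $\norm{df^{k+1}}_2^2\leq4\norm{df_t}_2^2\leq S/\tau_{k+1}$.
  Lemma \ref{lem:cover}, with $r=\tau_k^{1/(\nu+1)}$, covers $\{|f-f_t|>1/4\}$ by $\lesssim Sr^{-\nu}$ balls of radius $2r$.
  Each contains $\lesssim r^\delta$ points of $\Sigma$, as $\pi$ is $1$-Lipschitz.
  At every other point of $\Sigma$ where $f^k$ is $0$ or $1$, we have $f^{k+1}=f^k$.
  The total number of exceptional points up to this step is
  \begin{equation*}
    \lesssim S\sum_{j\geq0}\tau_j^{-(\nu-\delta)/(\nu+1)},
  \end{equation*}
  which is less than $|B_\Sigma(x_0,n)|$ if $n$ is large.
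  So $f^{k+1}$ has all the required properties.
\end{proof}

\section{Spinal graphs built from weighted combs}\label{sec:examples}

We now construct the graphs which show that Theorem \ref{thm:negative} is sharp.
By a \emph{comb} we mean a tree $T$ consisting of the \emph{axis} $\NN$ with at most one finite path, a \emph{tooth}, attached to each of its vertices.
Let $\rho$ be the distance in $T$; spheres of radius $j\geq1$ have $\lesssim j$ points.
Let $\sigma y$ be the neighbour of $y$ in the direction of infinity.
For functions on $T$ and a weight $m\colon T\to[1,\infty)$, we write $m(A)=\sum_Am$ and
\begin{equation*}
  f'(y):=f(y)-f(\sigma y), \quad \norm{h}_{s,m}^s:=\sum_Tm|h|^s, \quad \mc Mh(y):=\sup_{k\geq1}\frac1k\sum_{i=0}^{k-1}|h(\sigma^iy)|.
\end{equation*}

The teeth in the next example are modelled on a half-line with measure $x^{\kappa-1}dx$, whose Riesz transform was studied by Hassell and Sikora \cite{HS09}.
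We shrink their metric by means of sparse shortcuts, a device used for a different purpose in \cite{LLR17}.

\begin{example}\label{eg:main}
  Let $1<\nu\leq\delta_G$ and $p\geq2$, and assume that
  \begin{equation*}
    \kappa<2, \qquad 1+(\nu-1)\theta\leq\delta_\Sigma<\delta_G.
  \end{equation*}
  Then $0<\theta<1<\kappa$. Put $\alpha:=(\delta_\Sigma-1)/\theta$, so that $\alpha\geq\nu-1\geq\kappa-1$.

  \emph{The comb.}
  For $2^k\leq n<2^{k+1}$, $k\geq1$, let $L_n:=2^{\lfloor\theta k\rfloor}$.
  Thus $L_n\simeq n^\theta$ and $L_n\leq\min\{n^\theta,n/2\}$.
  Let $J$ be the set of $n\geq2$ divisible by $L_n$; it has $\lesssim N^{1-\theta}$ elements up to $N$.
  Let $[n]_2$ be the largest power of two dividing $n$, and let $H_n\geq2$ be the least power of two with $H_n^\kappa\geq[n]_2^{\delta_G}$.
  To each $n\in J$ attach a tooth with vertices $(n,x)$, $-L_n\leq x\leq H_n$, where $(n,-L_n)$ is adjacent to $n$.
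  We call the part $x<0$ the \emph{stem}, the part $x\geq0$ the \emph{horn}, $x$ the \emph{height}, and $(n,0)$ the \emph{neck}.
  Define
  \begin{equation*}
    m(n):=n^{\delta_\Sigma-1} \quad (n\in\NN), \qquad
    m(n,x):=\begin{cases}(1+|x|)^\alpha & \text{if } x<0,\\ (1+x)^{\kappa-1} & \text{if } x\geq0.\end{cases}
  \end{equation*}
  Note that $m(n,-L_n)\simeq m(n)$.
  A path in $T$ splits into at most five pieces, on each of which $m$ is a power function. Hence
  \begin{equation}\label{eqn:temperate}
    m(y)\leq C(1+\rho(y,z))^C\,m(z) \qquad (y,z\in T).
  \end{equation}

  \emph{The shortcuts.}
  In every horn, cut each interval of heights $[2^k,2^{k+1}]\subset[1,H_n]$ into \emph{blocks} of length $2^{\lfloor(1-\theta)k\rfloor}$.
  In each block of length at least $4$, join the midpoint to both endpoints.
  Also join the midpoint of each dyadic subinterval of the block of length at least $8$ (the block itself included) to the midpoints of its two halves.
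  These new edges are the \emph{shortcuts}; they are not part of $T$, and do not affect $\rho$.
  A shortcut $e$ joins a vertex $y_e$ to $z_e=\sigma^{\ell_e}y_e$, where $\ell_e\geq2$ is a power of two. Put $I_e:=\{\sigma^iy_e:0\leq i<\ell_e\}$.
  By construction and \eqref{eqn:theta}:
  \begin{enumerate}[(S1)]
  \item each vertex is an end of at most four shortcuts, and $m(y_e)\simeq m(z_e)$;
  \item distinct shortcuts with the same $\ell_e$ have disjoint sets $I_e$;
  \item if $(n,x)\in I_e\cup\{z_e\}$, then $\ell_e\leq x^{1-\theta}$, and so $\ell_e^{p-1}\leq m(n,x)$.
  \end{enumerate}

  \emph{The graph.}
  There is $c>0$ such that, for every $k\geq1$, some graph with $k^2$ vertices and degrees at most $8$ has the following property: at least $c|A|$ edges leave each set $A$ containing at most half the vertices.
  These are the Margulis--Gabber--Galil expanders \cite{GG81}, \cite[\textsection 8]{HLW06}.
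  For $y\in T$ let $X_y$ be such a graph with $k=\lceil m(y)^{1/2}\rceil$, and choose a base vertex $o_y$ in it.
  Form $G$ from the disjoint union of the $X_y$ as follows.
  Join $X_y$ to $X_{\sigma y}$ by a matching with $\min\{|X_y|,|X_{\sigma y}|\}\simeq m(y)$ edges, one of which is $\{o_y,o_{\sigma y}\}$.
  For each shortcut $e$, add the single edge $\{o_{y_e},o_{z_e}\}$.
  All degrees in $G$ are at most $15$.

  Over a neck there is only one vertex.
  So $G$ is a spinal graph: its spine is the part lying over the axis, the stems and the necks, and its non-trivial fibres lie over the horns.
\end{example}

The following lemma is a counting argument, which we postpone to Section \ref{sec:lemprf}.

\begin{lemma}\label{lem:volume}
  The graph of Example \ref{eg:main} satisfies \eqref{eqn:vol}, and for all $r\geq1$ we have $|B_\Sigma(o_1,r)|\simeq r^{\delta_\Sigma}$ and $|D(o_1,r)|\simeq r^{\delta_G}$.
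  In particular it belongs to $\mc S(\delta_\Sigma,\delta_G,\nu)$.
\end{lemma}

The case $\nu=1$ is much simpler.

\begin{example}\label{eg:linear}
  Let $\delta_G>1$, and choose $n_k\in\NN$ with $n_{k+1}\geq4n_k^{\delta_G}$.
  Let $G=T$ be the comb with a tooth of length $\lfloor n_k^{\delta_G}\rfloor$ at each $n_k$, and let $\Sigma$ be the axis.
  We take $m=1$, $X_y=\{y\}$, and no shortcuts.
  The sequence $(n_k)$ shows that $G\in\mc S(\delta_\Sigma,\delta_G,1)$ for every $\delta_\Sigma\in[1,\delta_G)$.
  Each tooth is shorter than the gap to the next one, so $|B_T(y,r)|\simeq r$ for all $y$ and all $r\geq1$.
\end{example}

\begin{lemma}\label{lem:maximal}
  In both examples, $\norm{\mc Mh}_{q,m}\lesssim\norm{h}_{q,m}$ for $\kappa<q<\infty$.
\end{lemma}

\begin{proof}
  In Example \ref{eg:linear} we have $\kappa=1$, and $\mc M$ is dominated by the Hardy--Littlewood maximal operator of a doubling graph.
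  So consider Example \ref{eg:main}.
  The forward maximal operator on $\ZZ$ is bounded on $\ell^q$ with the weight $(1+|x|)^{\kappa-1}$, since this is an $A_q$ weight \cite{Mu72}.
  It is also bounded, uniformly, with any non-decreasing weight, since such a weight is a superposition of indicator functions of forward half-lines.
  The second fact gives the required bound for the sum over the axis.

  Let $y$ be the vertex of the stem at $n$ with $\rho(y,n)=j\in[1,L_n]$, and let $h_n$ be the restriction of $h$ to this stem. Then
  \begin{equation*}
    \mc Mh(y)\leq\mc Mh_n(y)+\mc Mh(n-j).
  \end{equation*}
  The first term is handled by the second fact again.
  For the other, $m(y)\lesssim m(n-j)$ and the intervals $[n-L_n,n)$, $n\in J$, have bounded overlap, so its contribution is controlled by that of the axis.

  For the horn at $n$, apply the $A_q$ estimate on the ray from its tip to infinity, with origin at the neck.
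  The weight $(1+|x|)^{\kappa-1}$ equals $m$ on the horn, is at most $m$ on the stem, and is $\lesssim N^{\kappa-1}$ at a point $N\geq n$ of the axis. Hence
  \begin{equation*}
    \sum_{\text{horn at }n}m(\mc Mh)^q\lesssim\sum_{\text{tooth at }n}m|h|^q+\sum_{N\geq n}N^{\kappa-1}|h(N)|^q.
  \end{equation*}
  When we sum over $n\in J$, the coefficient of $|h(N)|^q$ is $\lesssim N^{1-\theta}N^{\kappa-1}=N^{(\nu-1)\theta}\leq m(N)$.
\end{proof}

\section{Riesz transform bounds for the thickened combs}

In this section $G$ is the graph of Example \ref{eg:main} with parameter $p$, or that of Example \ref{eg:linear} with $\nu=1$ and $p\geq2$ arbitrary, and $M$ is any thickening of $G$.
For $y\in T$ define the \emph{cell} $U_y:=\bigcup_{v\in X_y}M_v^*$ and its \emph{core} $\bigcup_{v\in X_y}M_v$.
Both have volume $\simeq m(y)$, and the cells cover $M$ with bounded overlap.

A \emph{link} is an edge of $G$ joining two different graphs $X_y$.
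It is either a shortcut or an edge of the matching between some $X_y$ and $X_{\sigma y}$.
In the latter case put $y_e=y$, $z_e=\sigma y$, $\ell_e=1$ and $I_e=\{y\}$.
For $h\geq0$ and $1<s\leq p$, H\"older's inequality gives $(\sum_{I_e}h)^s\leq\ell_e^{s-1}\sum_{I_e}h^s$.
Summing the geometric series in $\ell_e$ with the help of (S2) and (S3), and then adding the matchings, we get
\begin{equation}\label{eqn:links}
  \sum_{\text{shortcuts }e}\Big(\sum_{I_e}h\Big)^s\lesssim\sum_Tm^{\frac{s-1}{p-1}}h^s,
  \qquad
  \sum_{\text{links }e}\Big(\sum_{I_e}h\Big)^s\lesssim\norm{h}_{s,m}^s.
\end{equation}
We regard a function $f$ on $T$ as a function on $V(G)$ which is constant on each $X_y$.
Then $\nabla\wh f$ equals $(\sum_{I_e}f')\nabla\chi_e$ on the tube of a link $e$, and vanishes elsewhere. So
\begin{equation}\label{eqn:ext}
  \norm{\nabla\wh f}_s\lesssim\norm{f'}_{s,m} \qquad (1<s\leq p).
\end{equation}

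\begin{lemma}\label{lem:cells}
  Let $u$ be a compactly supported Lipschitz function on $M$, and for each $y\in T$ let $f(y)$ be any median of $u$ on the core of $U_y$.
  Then for $1\leq s<\infty$,
  \begin{equation}\label{eqn:poincare}
    \int_{U_y}|u-f(y)|^s\lesssim\int_{U_y}|\nabla u|^s, \qquad m(y)|f'(y)|^s\lesssim\int_{U_y\cup U_{\sigma y}}|\nabla u|^s.
  \end{equation}
  For $1<s\leq p$, the function $w:=u-\wh f$ satisfies
  \begin{equation}\label{eqn:split}
    \norm{f'}_{s,m}+\norm{w}_s+\norm{\nabla w}_s\lesssim\norm{\nabla u}_s.
  \end{equation}
\end{lemma}

\begin{proof}
  By expansion and the coarea formula, every function $g$ on $X_y$ satisfies $\norm{g-a}_1\lesssim\norm{dg}_1$ for some constant $a$.
  Taking $g(v)=u_v$ and using \eqref{eqn:local}, we get $\int_{U_y}|u-a|\lesssim\int_{U_y}|\nabla u|$.
  Since $|u-a|\geq|f(y)-a|$ on at least half of the core, we may replace $a$ by $f(y)$.
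  This is the first estimate for $s=1$.
  For $s>1$, apply it to $|u-f(y)|^{s-1}(u-f(y))$, which has median zero on the core, and use H\"older's inequality.
  The second estimate follows because $|U_y\cap U_{\sigma y}|\simeq m(y)$.
  Finally, on $U_y$ the functions $w$ and $u-f(y)$ agree except on the tubes of links $e$, where they differ by at most $\sum_{I_e}|f'|$.
  So \eqref{eqn:split} follows from \eqref{eqn:links}, \eqref{eqn:ext} and \eqref{eqn:poincare}.
\end{proof}

We prove the reverse inequality by Lipschitz truncation, in the manner of \cite{AC05} (see also \cite{BCC26} for trees).
Kernel estimates are replaced by the elementary lemma below.
The idea of relying only on the sub-Markov property of $e^{-t\Delta^{1/2}}$ is taken from \cite{OSS26,CJLL26}.

\begin{lemma}\label{lem:atom}
  If $b\in C_c^\infty(M)$ has support $\Omega$, then $\norm{\Delta^{1/2}b}_1\leq2|\Omega|^{1/2}\norm{\nabla b}_2$.
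\end{lemma}

\begin{proof}
  Let $b_t=e^{-t\Delta^{1/2}}b$.
  From $\norm{b_t}_1\leq\norm{b}_1$ we get $\int_{M\setminus\Omega}|b_t|\leq\int_\Omega|b-b_t|$. Hence
  \begin{equation*}
    \norm{b-b_t}_1\leq2\int_\Omega|b-b_t|\leq2t|\Omega|^{1/2}\norm{\Delta^{1/2}b}_2.
  \end{equation*}
  Divide by $t$, let $t\to0$ along a suitable sequence, and use Fatou's lemma.
\end{proof}

\begin{proposition}\label{prop:RR}
  The manifold $M$ satisfies $(RR_q)$ for $\kappa<q<2$.
\end{proposition}

\begin{proof}
  Let $u\in C_c^\infty(M)$, and write $u=\wh f+w$ as in Lemma \ref{lem:cells}.
  Then $f$ is finitely supported and $w\in C_c^\infty(M)$.
  By \eqref{eqn:bakry} and \eqref{eqn:split}, it is enough to show that $\norm{\Delta^{1/2}\wh f}_q\lesssim\norm{f'}_{q,m}$.

  For $k\in\ZZ$ let $\Omega_k=\{\mc M(f')>2^k\}$ and $a_k=2^{kq}m(\Omega_k)$.
  By Lemma \ref{lem:maximal}, $\sum_ka_k\lesssim\norm{f'}_{q,m}^q$; in particular each $\Omega_k$ is finite.
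  The path between two vertices of $T$ is the union of initial segments of their rays to infinity.
  Hence $f$ is $2^k$-Lipschitz for $\rho$ on $T\setminus\Omega_k$.
  Let $f^k$ be a $2^k$-Lipschitz function on $T$ which agrees with $f$ on this set.
  Then $f^k=f$ for large $k$, and
  \begin{equation*}
    \norm{(f^k)'}_{2,m}^2\lesssim4^km(\Omega_k\cup\supp f)\to0 \qquad (k\to-\infty).
  \end{equation*}
  Put $b_k=f^{k+1}-f^k$ and $h_k=\Delta^{1/2}\wh{b_k}$.
  By \eqref{eqn:ext} with $s=2$, we have $\Delta^{1/2}\wh f=\sum_kh_k$ in $L^2$.
  The function $b_k$ is supported in $\Omega_k$ and is $3\cdot2^k$-Lipschitz, so \eqref{eqn:ext} and Lemma \ref{lem:atom} give
  \begin{equation*}
    \norm{h_k}_2\lesssim2^km(\Omega_k)^{1/2}, \qquad \norm{h_k}_1\lesssim2^km(\Omega_k).
  \end{equation*}
  Applying Chebyshev's inequality to $\sum_{k\leq j}h_k$ in $L^2$ and to $\sum_{k>j}h_k$ in $L^1$, we obtain
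  \begin{equation*}
    2^{jq}\big|\{|\Delta^{1/2}\wh f|>2^j\}\big|\lesssim\Big(\sum_{k\leq j}2^{(k-j)(1-q/2)}a_k^{1/2}\Big)^2+\sum_{k>j}2^{(j-k)(q-1)}a_k.
  \end{equation*}
  By Young's convolution inequality the sum over $j\in\ZZ$ is $\lesssim\sum_ka_k$.
\end{proof}

As observed in \cite{AC05}, the gap between $(RR_{p'})$ and $(R_p)$ is an $L^p$ bound for the Hodge projection.
We prove this bound in the following form.

\begin{proposition}\label{prop:hodge}
  Suppose $p>2$.
  Let $u\in C_c^\infty(M)$ and $\xi\in L^p(M;TM)$ satisfy
  \begin{equation}\label{eqn:weak}
    \int\nabla u\cdot\nabla\phi=\int\xi\cdot\nabla\phi \qquad (\phi\in C_c^\infty(M)).
  \end{equation}
  Then $\norm{\nabla u}_p\lesssim\norm{\xi}_p$.
\end{proposition}

\begin{proof}
  Write $u=\wh f+w$ as in Lemma \ref{lem:cells}.

  \textbf{Step 1: reduction to $f'$.}
  With $Y:=\xi-\nabla\wh f$ we have $\int\nabla w\cdot\nabla\phi=\int Y\cdot\nabla\phi$, and this extends to $\phi\in C_c^1(M)$.
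  Taking $\phi=|w|^{p-2}w$ and using the Cauchy--Schwarz and H\"older inequalities,
  \begin{equation*}
    \int|w|^{p-2}|\nabla w|^2\leq\int|w|^{p-2}|Y|^2\leq\norm{w}_p^{p-2}\norm{Y}_p^2.
  \end{equation*}
  The function $|w|^{p/2-1}w$ has median zero on every core.
  So by \eqref{eqn:poincare} with $s=2$ the left side is $\gtrsim\norm{w}_p^p$, and hence $\norm{w}_p\lesssim\norm{Y}_p$.
  For $\phi\in C_c^\infty(M)$, \eqref{eqn:bakry} now gives
  \begin{equation*}
    \big|\langle(1+\Delta)^{1/2}w,(1+\Delta)^{1/2}\phi\rangle\big|=\Big|\int(w\phi+Y\cdot\nabla\phi)\Big|\lesssim\norm{Y}_p\norm{(1+\Delta)^{1/2}\phi}_{p'}.
  \end{equation*}
  By density and \eqref{eqn:bakry} again, $\norm{\nabla w}_p\lesssim\norm{Y}_p$.
  Together with \eqref{eqn:ext} this shows that
  \begin{equation}\label{eqn:step1}
    \norm{\nabla u}_p+\norm{w}_p+\norm{\nabla w}_p\lesssim\norm{\xi}_p+\norm{f'}_{p,m}.
  \end{equation}
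  We may therefore assume that $\norm{\xi}_p\leq\norm{f'}_{p,m}=1$, and must prove that $\norm{\xi}_p\gtrsim1$.
  The left side of \eqref{eqn:step1} is now $\lesssim1$.

  \textbf{Step 2: a slowly varying weight.}
  Let $R$ be a large parameter.
  Implicit constants below do not depend on $R$, and $o(1)$ denotes a quantity tending to $0$ as $R\to\infty$, uniformly in $u$ and $\xi$.
  In Example \ref{eg:main}, since $p>2$, \eqref{eqn:theta} lets us fix $b$ with $1-\theta<b<\kappa-1<1$. Put
  \begin{equation*}
    \varepsilon:=R^{-b}, \qquad \eta:=\varepsilon R^{1-\theta}=o(1), \qquad T_R:=\{(n,x)\in T:x\geq R\}.
  \end{equation*}
  Call a link \emph{short} if $\ell_e\leq R^{1-\theta}$, and \emph{long} otherwise.
  By (S3), $I_e\cup\{z_e\}\subset T_R$ for long links.
  In Example \ref{eg:linear} all links are short, and we take $\varepsilon=\eta=1/R$ and $T_R=\varnothing$.

  Let $\lambda:=p/(p-2)$, so that $1/\lambda+1/p=1/p'$, and define
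  \begin{equation*}
    \omega(y):=\sup_{z\in T}e^{-\varepsilon\rho(y,z)}|f'(z)|^{p-2}.
  \end{equation*}
  Then $\omega\geq|f'|^{p-2}$, $\omega(y)\leq e^{\varepsilon\rho(y,z)}\omega(z)$, and $\omega(y)^\lambda\leq\sum_ze^{-\varepsilon\rho(y,z)}|f'(z)|^p$.
  We claim that
  \begin{equation}\label{eqn:omega}
    \norm{\omega}_{\lambda,m}\leq C_R, \qquad \sum_{T_R}\omega^\lambda=o(1).
  \end{equation}
  The first bound follows from \eqref{eqn:temperate}.
  For the second it suffices to show that $\sum_{y\in T_R}e^{-\varepsilon\rho(y,z)}\leq o(1)\,m(z)$, uniformly in $z$.
  The terms with $\rho(y,z)\geq R/2$ contribute $\lesssim\sum_{j\geq R/2}je^{-\varepsilon j}=o(1)$, because $b<1$.
  If there are other terms, then they all come from one horn, in which $z$ has height greater than $R/2$.
  They contribute $\lesssim R^b\lesssim R^{b-(\kappa-1)}m(z)$.
  This proves \eqref{eqn:omega}.

  \textbf{Step 3: the test function.}
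  Let $\Phi(y):=\sum_{i\geq0}(\omega f')(\sigma^iy)$.
  Each vertex of $T$ lies on only finitely many rays to infinity, so $\Phi$ is finitely supported, and $\Phi'=\omega f'$. Put
  \begin{equation*}
    \phi:=\wh\Phi+\wh\omega\,w\in C_c^\infty(M).
  \end{equation*}
  Clearly $\norm{\wh\omega}_\lambda+\norm{\nabla\wh\omega}_\lambda\lesssim\norm{\omega}_{\lambda,m}$.
  So H\"older's inequality, \eqref{eqn:ext} with $s=p'$, \eqref{eqn:step1} and \eqref{eqn:omega} give
  \begin{equation}\label{eqn:phi}
    \norm{\nabla\phi}_{p'}\lesssim C_R.
  \end{equation}
  We have $\nabla\phi=\wh\omega\,\nabla u+Z$, where $Z$ vanishes outside the tubes of links, and on the tube of a link $e$
  \begin{equation}\label{eqn:Z}
    Z=\Big(\sum_{y\in I_e}(\omega(y)-\wh\omega)f'(y)+(\omega(y_e)-\omega(z_e))\,w\Big)\nabla\chi_e.
  \end{equation}
  Set $B:=\sum_y\omega(y)\int_{U_y}|\nabla u|^2<\infty$. By \eqref{eqn:poincare},
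  \begin{equation}\label{eqn:B}
    1=\sum_Tm|f'|^p\leq\sum_Tm\,\omega|f'|^2\lesssim B.
  \end{equation}

  If $e$ is short, the values of $\omega$ on $I_e\cup\{z_e\}$ and of $\wh\omega$ on $C_e$ are all $(1+O(\eta))\,\omega(y_e)$.
  Thus $\wh\omega\simeq\omega(y)$ on $U_y$, except on the tubes of long links.
  By H\"older's inequality and (S1), these tubes contribute $\lesssim(\sum_{T_R}\omega^\lambda)^{1/\lambda}\norm{\nabla u}_p^2=o(1)$ to $B$. Hence, for some $c>0$,
  \begin{equation}\label{eqn:mainterm}
    \int\wh\omega\,|\nabla u|^2\geq cB-o(1).
  \end{equation}

  On the tube of a short link, \eqref{eqn:Z} gives $|Z|\lesssim\eta\,\omega(y_e)\big(\sum_{I_e}|f'|+|u-f(y_e)|\big)$.
  By the Cauchy--Schwarz inequality, followed by \eqref{eqn:links}, \eqref{eqn:poincare} and \eqref{eqn:B},
  \begin{align}
    \sum_{e\text{ short}}\int_{C_e}|Z||\nabla u|
    &\lesssim\eta B^{1/2}\bigg(\sum_{\text{links }e}\Big(\sum_{I_e}\omega^{1/2}|f'|\Big)^2+\sum_y\omega(y)\int_{U_y}|u-f(y)|^2\bigg)^{1/2}\notag\\
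    &\lesssim\eta B.\label{eqn:short}
  \end{align}

  On the tube of a long link we use instead
  \begin{equation*}
    |Z|\lesssim\sum_{I_e}\omega|f'|+(\omega(y_e)+\omega(z_e))\Big(\sum_{I_e}|f'|+|w|\Big).
  \end{equation*}
  On the union of these tubes the second term has $L^{p'}$ norm $o(1)$, by H\"older's inequality, (S1), \eqref{eqn:omega}, \eqref{eqn:step1}, and \eqref{eqn:links} with $s=p$.
  So does the first: since $(p'-1)/(p-1)\leq p'/p$, the first part of \eqref{eqn:links} gives
  \begin{equation*}
    \sum_{e\text{ long}}\Big(\sum_{I_e}\omega|f'|\Big)^{p'}\lesssim\sum_{T_R}\big(\omega\cdot m^{1/p}|f'|\big)^{p'}\leq\Big(\sum_{T_R}\omega^\lambda\Big)^{p'/\lambda}=o(1).
  \end{equation*}
  The long links therefore contribute $o(1)$ to $\int|Z||\nabla u|$.
  Combining this with \eqref{eqn:weak}, \eqref{eqn:mainterm} and \eqref{eqn:short}, we get
  \begin{equation*}
    \int\xi\cdot\nabla\phi=\int\nabla u\cdot\nabla\phi\geq(c-C\eta)B-o(1).
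  \end{equation*}
  By \eqref{eqn:B} we can fix $R$, independently of $u$ and $\xi$, so that the right side is $\gtrsim1$.
  Then \eqref{eqn:phi} gives $\norm{\xi}_p\gtrsim1$.
\end{proof}

\begin{theorem}\label{thm:positive}
  Let $1\leq\delta_\Sigma<\delta_G$ and $1\leq\nu\leq\delta_G$.
  \begin{enumerate}[(i)]
  \item If $2<p<\infty$ and \eqref{eqn:condR} holds, then there is a graph in $\mc S(\delta_\Sigma,\delta_G,\nu)$ all of whose thickenings satisfy $(R_p)$.
  \item If $1<q<2$ and \eqref{eqn:condRR} holds, then there is a graph in $\mc S(\delta_\Sigma,\delta_G,\nu)$ all of whose thickenings satisfy $(RR_q)$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Put $q=p'$ in case (i) and $p=2$ in case (ii), so that \eqref{eqn:joint} holds and $\kappa<q<2$.
  Let $G$ be the graph of Example \ref{eg:main} if $\nu>1$, and that of Example \ref{eg:linear} if $\nu=1$.
  It lies in the required class (by Lemma \ref{lem:volume} if $\nu>1$), and its thickenings satisfy $(RR_q)$ by Proposition \ref{prop:RR}.
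  This proves (ii).

  In case (i), $(RR_{p'})$ gives, for $u,\phi\in C_c^\infty(M)$,
  \begin{equation*}
    \Big|\int\nabla u\cdot\nabla\phi\Big|=\big|\langle\Delta^{1/2}u,\Delta^{1/2}\phi\rangle\big|\lesssim\norm{\Delta^{1/2}u}_p\norm{\nabla\phi}_{p'}.
  \end{equation*}
  By the Hahn--Banach theorem, \eqref{eqn:weak} holds for some $\xi$ with $\norm{\xi}_p\lesssim\norm{\Delta^{1/2}u}_p$.
  Proposition \ref{prop:hodge} now yields $(R_p)$.
\end{proof}

\begin{remark}
  The graph of Example \ref{eg:main} depends on $p$, and it is not doubling, since it contains large expanders.
  We do not know whether the ranges \eqref{eqn:condR} and \eqref{eqn:condRR} shrink if doubling is added to the hypotheses of \cite{Am21}.
\end{remark}

\section{Proof of Lemma \ref{lem:volume}}\label{sec:lemprf}

By expansion, a ball of radius $r$ in $X_y$ has at least $\min\{(1+c)^{\lfloor r\rfloor},|X_y|/2\}$ vertices, for an absolute $c>0$.
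In particular $X_y$ has diameter at most $C_0\log(2m(y))$.

\begin{proof}
  We begin with the dimensions.
  Let $v$ lie over the axis point $n$, or over the stem or neck at $n$.
  Travelling along base vertices, we see that $n-1\leq d_\Sigma(o_1,v)\lesssim n$.
  The axis up to $N$ has weight $\simeq N^{\delta_\Sigma}$, and the stems and necks attached to it have total weight $\lesssim N^{1-\theta}N^\theta N^{\delta_\Sigma-1}$.
  So $|B_\Sigma(o_1,r)|\simeq r^{\delta_\Sigma}$.
  The horn at $n$ has weight $\simeq H_n^\kappa\simeq[n]_2^{\delta_G}$.
  Since $\delta_G>1$ and $J$ contains $2,4,8,\dots$, the horns with $n\leq N$ have total weight $\simeq N^{\delta_G}$ for $N\geq2$.
  So $|D(o_1,r)|\simeq r^{\delta_G}$.

  Next let $T^+$ be the comb together with its shortcuts, with distance $d^+$ and balls $B^+$. We claim that
  \begin{equation}\label{eqn:plus}
    m(B^+(y,r))\gtrsim r^\nu \qquad (y\in T,\ r>0).
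  \end{equation}
  This implies \eqref{eqn:vol}. Indeed, let $v\in X_y$.
  If $r\leq4C_0\log(2m(y))$, then $|B_G(v,r)\cap X_y|\gtrsim e^{c'r}\gtrsim r^\nu$.
  Otherwise, since neighbours in $T^+$ have comparable weights, every $v'\in X_z$ satisfies
  \begin{equation*}
    d_G(v,v')\leq C_0\log(2m(y))+d^+(y,z)+C_0\log(2m(z))\leq r/2+Cd^+(y,z),
  \end{equation*}
  and so $|B_G(v,r)|\geq m(B^+(y,r/(2C)))$.
  It remains to prove \eqref{eqn:plus}, which is trivial for bounded $r$.

  \textbf{Case 1: $y$ is in the horn at $n$, and $r\lesssim H_n^\theta$.}
  Number the blocks upwards, counting the neck with the first block.
  There are $\simeq H_n^\theta$ of them.
  On the $i$th block $1+x\simeq i^{1/\theta}$, so its weight is $\simeq i^{(1-\theta)/\theta}\,i^{(\kappa-1)/\theta}=i^{\nu-1}$.
  Its $d^+$-diameter is $\lesssim\log(1+i)$, and its endpoints are at most two steps apart.
  Thus if $y$ is in block $i$ and $z$ is in block $j$, then
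  \begin{equation}\label{eqn:horn}
    d^+(y,z)\leq C\log(1+i)+C|i-j|.
  \end{equation}
  If $r\leq2C\log(1+i)$, then already $m(y)\simeq i^{(\kappa-1)/\theta}\gtrsim r^\nu$.
  Otherwise $B^+(y,r)$ contains $\gtrsim r$ whole blocks, and any $k$ blocks have total weight $\gtrsim k^\nu$.

  \textbf{Case 2: $y=n$ is on the axis.}
  Let $C_1$ be a large constant.
  If $r\leq C_1n^\theta$, then the axis points in $[n,n+r]$ have total weight at least $rn^{(\nu-1)\theta}\gtrsim r^\nu$.
  If $r>C_1n^\theta$, choose a power of two $2^j\in(r/16,r/8]$ and a multiple $N$ of $2^j$ in $[n,n+r/8]$.
  For $C_1$ large we have $N\geq2$ and $L_N\leq n^\theta+r^\theta\leq r/16$.
  So $L_N$ divides $2^j$, whence $N\in J$, and the neck $(N,0)$ is within distance $r/2$ of $y$.
  Moreover $H_N^\theta\geq2^{j\delta_G/\nu}\geq r/16$.
  Case 1 now applies to $B^+((N,0),r/2)$.

  \textbf{Case 3: $y$ is in the stem at $n$.}
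  If $r\leq2L_n$, the ball contains $\gtrsim r$ vertices of the stem, of total weight $\gtrsim r^{\alpha+1}\geq r^\nu$.
  Otherwise it contains $B^+(n,r/2)$, and Case 2 applies.

  \textbf{Case 4: $y$ is in the horn at $n$, and $r\geq C_2H_n^\theta$ with $C_2$ large.}
  By \eqref{eqn:horn} the ball contains $B^+((n,-1),r/2)$, and Case 3 applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am21}
A.~Amenta, \emph{New Riemannian manifolds with $L^p$-unbounded Riesz transform for $p>2$}, arXiv:1707.09781.

\bibitem{AC05}
P.~Auscher and T.~Coulhon, \emph{Riesz transform on manifolds and Poincar\'e inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 531--555.

\bibitem{ACDH04}
P.~Auscher, T.~Coulhon, X.~T. Duong, and S.~Hofmann, \emph{Riesz transform on manifolds and heat kernel regularity}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 911--957.

\bibitem{Ba87}
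D.~Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math., vol. 1247, Springer, 1987, pp.~137--172.

\bibitem{BCC26}
F.~Baudoin, A.~Chen, and L.~Chen, \emph{Riesz transform on Ahlfors regular metric trees}, arXiv:2609.33858.

\bibitem{CCH06}
G.~Carron, T.~Coulhon, and A.~Hassell, \emph{Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends}, Duke Math. J. \textbf{133} (2006), 59--93.

\bibitem{CCFR17}
L.~Chen, T.~Coulhon, J.~Feneuil, and E.~Russ, \emph{Riesz transform for $1\leq p\leq2$ without Gaussian heat kernel bound}, J. Geom. Anal. \textbf{27} (2017), 1489--1514.

\bibitem{CJLL26}
R.~Chen, R.~Jiang, B.~Li, and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{CD99}
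T.~Coulhon and X.~T. Duong, \emph{Riesz transforms for $1\leq p\leq2$}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1151--1169.

\bibitem{CD03}
T.~Coulhon and X.~T. Duong, \emph{Riesz transform and related inequalities on noncompact Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{56} (2003), 1728--1751.

\bibitem{Fe25}
J.~Feneuil, \emph{In spaces with a slow diffusion, the Riesz transform is unbounded on $L^p$, $p\in(2,\infty)$}, arXiv:2502.10837.

\bibitem{GG81}
O.~Gabber and Z.~Galil, \emph{Explicit constructions of linear-sized superconcentrators}, J. Comput. System Sci. \textbf{22} (1981), 407--420.

\bibitem{HS09}
A.~Hassell and A.~Sikora, \emph{Riesz transforms in one dimension}, Indiana Univ. Math. J. \textbf{58} (2009), 823--852.

\bibitem{HLW06}
S.~Hoory, N.~Linial, and A.~Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. \textbf{43} (2006), 439--561.

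\bibitem{LLR17}
E.~Le~Donne, S.~Li, and T.~Rajala, \emph{Ahlfors-regular distances on the Heisenberg group without biLipschitz pieces}, Proc. Lond. Math. Soc. \textbf{115} (2017), 348--380.

\bibitem{Mu72}
B.~Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{OSS26}
Ouyang, Spector, and Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\RR^n$}, arXiv:2608.18068.

\bibitem{St70}
E.~M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Stud., vol.~63, Princeton University Press, 1970.

\bibitem{Str83}
R.~S. Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983), 48--79.

\end{thebibliography}

\end{document}
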